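\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\title[Graphicality and comparability under the Plancherel measure]{Sharp exponents for graphical partitions and partition comparability under the Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

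\begin{abstract}
We solve the problems of Wilf and Macdonald for the Plancherel measure, up to polylogarithmic factors. A Plancherel partition of an even integer $n$ is graphical with probability $n^{-\theta/3}(\log n)^{O(1)}$, and two independent Plancherel partitions are comparable in the dominance order with probability $n^{-2\theta/3}(\log n)^{O(1)}$. Here $\theta\in[1/4,1/2]$ is the persistence exponent of half-integrated Brownian motion. We also show that a typical nonzero Kostka number has logarithm $n^{3/4}(\log n)^{O(1)}$. This answers, for the Plancherel measure, the three questions that Melczer, Michelen and Mukherjee posed for the uniform measure. The main tool is a form of Kerov's central limit theorem that applies to polynomially rare events and reaches within a polylogarithmic factor of the Tracy--Widom scale.
\end{abstract}

\maketitle

\section{Introduction}

A partition is \emph{graphical} when its parts are the vertex degrees of a simple graph. For $\lambda,\mu\vdash n$, the \emph{dominance order} is defined by
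\[
\mu\preceq\lambda\iff \mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k\quad\text{for all }k.
\]
Graphicality is governed by similar inequalities, which involve the conjugate partition $\lambda'$. We use them in the form given in \cite{MMM}.

\begin{lemma}[Erd\H{o}s--Gallai \cite{EG}]\label{lem:EG}
A partition $\lambda$ of an even integer is graphical if and only if $\sum_{i\le k}\lambda_i'\ge\sum_{i\le k}(\lambda_i+1)$ for every $k$ with $\lambda_k\ge k$.
\end{lemma}

Macdonald conjectured in 1979 that two uniformly random partitions of $n$ are almost never comparable. Wilf conjectured in 1982 that a uniformly random partition is almost never graphical. Erd\H{o}s and Richmond \cite{ER} bounded the second probability below by a multiple of $n^{-1/2}$ for even $n$. Pittel proved both conjectures \cite{Pit99} and later gave a rate \cite{Pit18}. Melczer, Michelen and Mukherjee \cite{MMM} then showed that both probabilities are $O(n^{-0.003})$. They closed with three questions: the true exponent of each probability, and the typical size of a Kostka number conditioned to be positive.

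These arguments express the longest rows through independent random variables. There is no such description for the other classical distribution on partitions, the \emph{Plancherel measure}. It gives $\lambda\vdash n$ the mass $n!/H_\lambda^2$, where $H_\lambda$ is the product of the hook lengths, and it is the law of the Robinson--Schensted shape of a uniform permutation. Its rows repel each other like eigenvalues. The closest earlier result in the presence of repulsion is due to Jain, Kwan and Michelen \cite{JKM}. They proved Nielsen's conjecture that one normalized Wishart spectrum almost never majorizes another. Their proof gives no rate, and they remark that finding the rate seems to require substantial new ideas. We know of no earlier rate for the Plancherel measure either.

We answer all three questions of \cite{MMM} for the Plancherel measure. Let $B$ be a standard Brownian motion and put
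\begin{equation}\label{eq:theta}
Z(t):=\sqrt2\,e^{-t}\int_0^{e^t}\sqrt{e^t-s}\;dB_s,\qquad
\theta:=-\lim_{T\to\infty}\frac1T\log\P\big(Z\ge0\text{ on }[0,T]\big).
\end{equation}
The process $Z$ is stationary, and $\theta$ is the persistence exponent of half-integrated Brownian motion. Aurzada and Dereich \cite{AD} showed that the exponent of $\alpha$-times integrated Brownian motion exists and is non-increasing in $\alpha$. It equals $1/2$ for $\alpha=0$ and $1/4$ for $\alpha=1$, so $1/4\le\theta\le1/2$. No closed form for $\theta$ is known.

\begin{theorem}\label{thm:graphical}
Let $p(n)$ be the probability that a Plancherel partition of $n$ is graphical. There is a constant $C$ such that, for all large even $n$,
\[
(\log n)^{-C}n^{-\theta/3}\le p(n)\le(\log n)^{C}n^{-\theta/3}.
\]
\end{theorem}

\begin{theorem}\label{thm:comparable}
Let $r(n)$ be the probability that $\mu\preceq\lambda$ for independent Plancherel partitions $\lambda,\mu$ of $n$. There is a constant $C$ such that, for all large $n$,
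\[
(\log n)^{-C}n^{-2\theta/3}\le r(n)\le(\log n)^{C}n^{-2\theta/3}.
\]
\end{theorem}

Dominance of Robinson--Schensted shapes is the two-sided Kazhdan--Lusztig preorder on $S_n$ (see \cite{Geck}). Theorem~\ref{thm:comparable} therefore tells us how often two uniform permutations are comparable in that preorder. The corresponding probability is $\exp(-\Theta(\log^2n))$ for the strong Bruhat order \cite{CM} and $\exp(-(1/2+o(1))n\log n)$ for the weak order \cite{BCH}.

The Kostka number $K_{\lambda,\mu}$ counts semistandard tableaux of shape $\lambda$ and weight $\mu$. It is positive exactly when $\mu\preceq\lambda$.

\begin{theorem}\label{thm:kostka}
There are constants $c,C>0$ with the following property. Let $\lambda,\mu$ be independent Plancherel partitions of $n$, conditioned on $K_{\lambda,\mu}>0$. For every $A$, with probability $1-O(n^{-A})$,
\[
c\,n^{3/4}(\log n)^{-7}\le\log K_{\lambda,\mu}\le C\,n^{3/4}\log n.
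\]
\end{theorem}

These results concern only the Plancherel measure, and do not improve the bounds for the uniform measure.

As in \cite{MMM}, we pass to a Gaussian persistence problem. Kerov's central limit theorem \cite{IO} is not enough for this, because it treats boundedly many observables and has an additive error. We prove a comparison with \emph{bounded relative error} for $n^{1/6}(\log n)^{-O(1)}$ observables at once. It uses Stein's method for a Markov chain that adds and removes boxes. Such chains were used for normal approximation by Fulman \cite{Ful}, and Lambert, Ledoux and Webb \cite{LLW} used a related generator argument for $\beta$-ensembles. After a change of variable, the limiting field is exactly $Z$, observed for a time of about $\frac23\log n$.

The first few rows and columns are not Gaussian. We control them with the FKG inequality, which Bj\"orner \cite{Bj} applied to Young's lattice. Multiplying over scales by a correlation inequality is also the strategy for the lower bound in \cite{CM}. Here the two ends of a diagram must move in opposite directions, so we apply the inequality conditionally, one end at a time.

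\section{Graphical Partitions and Comparability}

This section contains the proofs of Theorems~\ref{thm:graphical} and~\ref{thm:comparable}. Put $L=\sqrt n$ and let
\[
\P_L(\lambda):=e^{-L^2}L^{2|\lambda|}H_\lambda^{-2}
\]
be the Poissonized Plancherel measure. Under $\P_L$ the size $|\lambda|$ is Poisson with mean $n$, and given $|\lambda|$ the partition is Plancherel. Our estimates for $\P_L$ alone hold for all large real $L$.

A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$, and $\eps_L$ denotes any such quantity. Since $\P_L(|\lambda|=n)\ge c/L$, an event of negligible $\P_L$-probability is also negligible at fixed size $n$. The constants $c,C>0$ may change from line to line. We fix
\begin{gather*}
\ell:=\log^2L,\qquad\delta:=1/\ell,\qquad\Lambda:=\log^{100}L,\\
x_0:=\lfloor2L-\Lambda L^{1/3}\rfloor,\qquad x_1:=\lfloor2L-L^{2/3}\rfloor,\qquad x_+:=2L+\ell L^{1/3}.
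\end{gather*}

\subsection{Heights and their concentration}

The box in row $i$ and column $j$ has content $j-i$. Let $h_\lambda(x)$ be the number of boxes of content $x\in\mathbb Z$, and extend $h_\lambda$ to $\mathbb R$ by linear interpolation. Thus $h_{\lambda'}(x)=h_\lambda(-x)$. For integers $x\ge0$ we have $h_\lambda(x)=\#\{i:\lambda_i-i\ge x\}$, and we set
\begin{equation}\label{eq:G}
G_\lambda(x):=\sum_{y>x}h_\lambda(y)=\sum_i(\lambda_i-i-x)_+=\max_{k\ge0}\sum_{i\le k}(\lambda_i-i-x).
\end{equation}
The maximum is attained at $k=h_\lambda(x)$. The argument of $G$ is always a nonnegative integer.

\begin{lemma}\label{lem:criteria}
For $\lambda,\mu\vdash n$, we have $\mu\preceq\lambda$ if and only if $G_\lambda\ge G_\mu$ and $G_{\mu'}\ge G_{\lambda'}$. For even $n$, the partition $\lambda$ is graphical if and only if $G_{\lambda'}\ge G_\lambda+h_\lambda$.
\end{lemma}

\begin{proof}
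Let $(a_i)$ and $(b_i)$ be decreasing integer sequences of the same finite length. By the weak majorization theorem, all partial sums of $a$ are at most those of $b$ if and only if $\sum(a_i-x)_+\le\sum(b_i-x)_+$ for all $x\in\mathbb Z$.

Taking $a_i=\mu_i-i$ and $b_i=\lambda_i-i$ for $i\le n$ shows that $\mu\preceq\lambda$ exactly when $\sum_{y>x}(h_\lambda-h_\mu)(y)\ge0$ for all $x$. For $x<0$ this sum is $(G_{\mu'}-G_{\lambda'})(-x-1)$. For the second claim, use Lemma~\ref{lem:EG} with the nonnegative sequences $a_i=\lambda_i-i+1$ and $b_i=\lambda'_i-i$, over those $i$ with $\lambda_i\ge i$.
\end{proof}

We need two exact descriptions of $\P_L$. The first is due to Kerov \cite{Ker93,Ker00}. Write $x_\square$ for the content of a box, and put $g_\lambda(z):=z^{-1}\prod_{\square\in\lambda}\big(1-(z-x_\square)^{-2}\big)^{-1}$. Then
\begin{equation}\label{eq:kerov}
g_\lambda(z)=\sum_{\nu=\lambda+\square}\frac{H_\lambda/H_\nu}{z-x_\square},\qquad
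\frac1{g_\lambda(z)}=z-\sum_{\nu=\lambda-\square}\frac{H_\lambda/H_\nu}{z-x_\square}.
\end{equation}

For the second, let $u(x):=J_x(2L)$ be the Bessel function and $v(x):=u(x+1)-u(x)$. By \cite{BOO,Joh}, the set $\{\lambda_i-i\}$ is a determinantal process under $\P_L$. Its kernel is the orthogonal projection
\[
\mathsf K(y,z)=\sum_{s\ge1}u(y+s)u(z+s)=L\,\frac{u(y)v(z)-v(y)u(z)}{y-z}.
\]
In particular each $h(x)$, $x\ge0$, is distributed as a sum of independent Bernoulli variables \cite{HKPV}, and
\begin{equation}\label{eq:var}
\Var\sum_if(\lambda_i-i)=\sum_{y>z}(f(y)-f(z))^2\,\mathsf K(y,z)^2.
\end{equation}

Put $w(x):=|2L-x|+L^{1/3}$ and $e(x):=\exp(-c(x-2L)_+L^{-1/3})$. The uniform asymptotics of $J_x$ and $J'_x$ \cite[\S\S10.17, 10.20]{DLMF}, with the identity $v(x)=(x/2L-1)J_x(2L)-J'_x(2L)$, give the classical bounds
\begin{equation}\label{eq:bessel}
|u(x)|\le C(Lw(x))^{-1/4}e(x),\qquad|v(x)|\le CL^{-3/4}w(x)^{1/4}e(x)\qquad(x\ge-L).
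\end{equation}
Together with $\sum u^2=1$, they imply that for $R\ge L^{1/3}$,
\begin{equation}\label{eq:besselsum}
\sum_{y\ge2L-R}u(y)^2\le C(R/L)^{1/2},\qquad\sum_{y\ge2L-R}v(y)^2\le C(R/L)^{3/2}.
\end{equation}

The limit shape is $\bar h(x):=\E(2L\cos U-|x|)_+$, where $U$ is uniform on $[0,\pi]$. For $x=2L\cos\varphi>0$ we have
\[
\bar h(x)\asymp L\varphi^3,\qquad\bar h'(x)=-\varphi/\pi,\qquad\partial_L\bar h(x)=\tfrac2\pi\sin\varphi.
\]

\begin{lemma}\label{lem:basic}
The following hold under $\P_L$.
\begin{enumerate}
\item[(a)] For integers $x$ we have $\E h(x)=\bar h(x)+O(1)$, and $\E h(x)\le Ce(x)$ if $x\ge2L$.
\item[(b)] For integers $x\ge0$ and $r\ge1$ we have $\Var(G(x)-G(x+r))\le Cr^2\log(2+w(x)/r)$.
\item[(c)] The event $\cG$ that $|h-\bar h|\le\ell$ on $\mathbb R$ and $h(y)=0$ for $|y|\ge x_+-2$ has probability $1-\eps_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V$ be the symmetric integer random variable with $\P(V=y)=u(y)^2$. Then $\E h(x)=\E(V-|x|)_+$, so the second claim follows from \eqref{eq:bessel}.

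By Graf's addition formula, $\E e^{itV}=J_0(4L\sin(t/2))$, whereas $\E e^{2itL\cos U}=J_0(2Lt)$. Using $|y|=\frac2\pi\int_0^\infty(1-\cos ty)t^{-2}dt$ and $|J_0(y)|+|J_0'(y)|\le Cy^{-1/2}$, we get
\[
|\E h(x)-\bar h(x)|\le C+C\int_0^\pi(Lt)^{-1/2}\min\{Lt^3,1\}\,\frac{dt}{t^2}\le C.
\]

(b) Apply \eqref{eq:var} to $f(y)=\min\{(y-x)_+,r\}$. Only pairs with $y>x$ and $z<x+r$ contribute. Group them by the least $R\in\{r,2r,4r,\dots\}$ with $y-z\le R$. The group indexed by $R$ contributes at most
\[
C\frac{r^2L^2}{R^2}\sum_{x<y\le x+2R}\ \sum_{|z-x|\le R}\big(u(y)^2v(z)^2+v(y)^2u(z)^2\big).
\]
If $R\le w(x)/8$, this is at most $Cr^2$ by \eqref{eq:bessel}. If $R>w(x)/8$, it is at most $Cr^2\sqrt{w(x)/R}$ by \eqref{eq:besselsum}. Summing over $R$ proves (b).

(c) Taking $r=1$ gives $\Var h(x)\le C\log L$ for $1\le x\le x_+$. Bernstein's inequality and (a) show that $|h(x)-\bar h(x)|>\ell/2$ has probability at most $2e^{-c\ell}$. Also $\P_L(h(\lfloor x_+\rfloor-3)>0)\le Ce^{-c\ell}$. A union bound, conjugation and the $1$-Lipschitz property of $h$ and $\bar h$ finish the proof.
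\end{proof}

To compare different sizes, take independent uniform points in the unit square. Let $\lambda^{(m)}$ be the Robinson--Schensted shape of the first $m$ of them.

\begin{lemma}\label{lem:couple}
Outside an event of negligible probability, for all $n/2\le m\le m'\le2n$ and all $x\ge0$,
\[
0\le G_{\lambda^{(m')}}(x)-G_{\lambda^{(m)}}(x)\le C\,\frac{m'-m}L\,h_{\lambda^{(m')}}(x)+\ell.
\]
The same holds for the conjugate partitions.
\end{lemma}

\begin{proof}
By Greene's theorem \cite{Gre}, the sum of the first $k$ rows is the largest number of points covered by $k$ increasing chains. The first inequality now follows from \eqref{eq:G}.

A first moment bound shows that no chain among the first $2n$ points has $5L$ elements, except with negligible probability. Condition on the unordered set of the first $m'$ points and fix $k$ optimal chains. The last $m'-m$ points form a uniform subset. The number of them on the chosen chains is therefore hypergeometric, with mean at most $10k(m'-m)/L$. It exceeds six times this bound plus $\ell$ with probability at most $2^{-\ell}$. Take a union bound over $k,m,m'$, and use \eqref{eq:G} with $k=h_{\lambda^{(m')}}(x)$. For the conjugates, use decreasing chains.
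\end{proof}

\subsection{Reducing to a bound away from the edge}

For integers $0\le x\le x_0$, write $x=2L\cos\varphi$ and define
\begin{gather*}
\sigma(x):=\frac L\pi\sin^2\varphi,\qquad
Y_\lambda(x):=\frac1{\sigma(x)}\Big(G_\lambda(x)+\tfrac12\bar h(x)-\int_x^\infty\bar h\Big),\qquad
W_\lambda:=\frac1L\int_{-x_1}^{x_1}(h_\lambda-\bar h).
\end{gather*}
On $\cG$ we have $W_\lambda=(|\lambda|-n)/L+o(\delta)$. For $A\in\mathbb R$ and independent $\lambda,\mu$ with law $\P_L$, consider the events
\begin{align*}
\cR(A)&:=\big\{|W_\lambda|,|W_\mu|\le4\delta;\quad Y_\lambda-Y_\mu\ge A\delta\text{ and }Y_{\mu'}-Y_{\lambda'}\ge A\delta\text{ on }[0,x_0]\big\},\\
\cP(A)&:=\big\{|W_\lambda|\le4\delta;\quad Y_{\lambda'}-Y_\lambda\ge\bar h/\sigma+A\delta\text{ on }[0,x_0]\big\}.
\end{align*}

\begin{prop}\label{prop:reduce}
There are constants $A,C>0$ such that
\[
(\log n)^{-C}\,\P(\cR(A))-\eps_L\le r(n)\le(\log n)^C\,\P(\cR(-A))+\eps_L.
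\]
For even $n$ the same holds with $p(n)$ and $\cP$ in place of $r(n)$ and $\cR$.
\end{prop}

The work lies in the lower bound, where the inequalities for $x>x_0$ must be restored. Two lemmas do this. The first removes the influence of the rest of the diagram on its edge. Let $\cF$ be the $\sigma$-field generated by $(h(x))_{x\le x_1}$, and put $L^\pm:=L\pm L^{1/5}$.

\begin{lemma}\label{lem:FKG}
Increasing events in $h$ are positively correlated under $\P_L$ and under $\P_L(\,\cdot\mid\cF)$. Moreover, outside an $\cF$-measurable event of negligible probability, every increasing event $\cA$ determined by $(h(y))_{y>x_1}$ satisfies
\[
\P_{L^-}(\cA)-\eps_L\le\P_L(\cA\mid\cF)\le\P_{L^+}(\cA)+\eps_L.
\]
\end{lemma}

\begin{proof}
Suppose that a box of content $x$ can be added to $\lambda$. Then $h(x\pm1)$ are determined by $x$ and $h(x)$. Taking the residue in \eqref{eq:kerov} shows that $H_\lambda/H_{\lambda+\square}$ is a positive function of $(x,h(x))$ multiplied by $\prod_{|y-x|\ge2}(1-(y-x)^{-2})^{-h(y)}$. By induction on $|\lambda|$,
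\[
\P_L(\lambda)=e^{-L^2}\prod_xa_x(h(x))\cdot\exp\Big(2\log L\sum_xh(x)+\sum_{x<y}I(y-x)h(x)h(y)\Big).
\]
Here the positive functions $a_x$ do not depend on $L$, and $I(1)=0$ and $I(j)=-2\log(1-j^{-2})$ for $j\ge2$. Height functions of partitions are closed under pointwise maximum and minimum, and $I\ge0$. Hence $\P_L$ and its conditional laws are log-supermodular, and the FKG inequality \cite{FKG} gives the first claim. (Here and below, truncate to a large square and pass to the limit.)

The conditional law given $\cF$ depends only on the boundary value $h(x_1)$ and on the coefficients
\[
\beta_y:=2\log L+\sum_{x\le x_1}I(y-x)h(x)\qquad(y>x_1)
\]
of the linear terms. By Holley's inequality \cite{Hol}, this law is stochastically increasing in all of them.

Now take two consecutive parameters among $L^-,L,L^+$. Let $h^{\rm lo}$ and $h^{\rm hi}$ be configurations on $\{x\le x_1\}$ lying within $2\ell$ of the respective limit shapes. For $|x|\le x_1$ these shapes differ by at least $cL^{1/5-1/6}\gg\ell$, so $h^{\rm hi}(x)\ge h^{\rm lo}(x)$. For $x<-x_1$ we still have $h^{\rm hi}(x)\ge h^{\rm lo}(x)-4\ell$. Therefore
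\[
\beta_y^{\rm hi}-\beta_y^{\rm lo}\ge cL^{-4/5}-C\ell/L>0,
\]
and the two conditional laws are ordered. Average over the configuration with parameter $L^\pm$ and use Lemma~\ref{lem:basic}(c).
\end{proof}

Next we show that raising or lowering the whole edge costs only a power of $\log L$. Let $M$ be a large constant, and put $x_2:=\lfloor2L-ML^{1/3}\rfloor$, $\eta:=L^{3/10}$ and $m(x):=\E_LG(x)$. For $j=1,2,3$, define
\begin{align*}
\cH_j&:=\{G\ge m+j\eta\text{ on }[x_0,x_2]\},\\
\cB_j&:=\{G\le m-j\eta\text{ on }[x_0,x_2],\text{ and }G(\lfloor x_2-j\eta\rfloor)=0\}.
\end{align*}
The function $G$ decreases strictly until it reaches $0$. Consequently, for $j=2,3$,
\begin{equation}\label{eq:stable}
|G_\nu-G_\lambda|\le L^{1/4}\text{ on }[x_0,\infty)\ \Longrightarrow\
\big(\lambda\in\cH_j\Rightarrow\nu\in\cH_{j-1}\big)\text{ and }\big(\lambda\in\cB_j\Rightarrow\nu\in\cB_{j-1}\big).
\end{equation}

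\begin{lemma}\label{lem:edge}
Outside an event of negligible probability, $\P_L(\cH_2\mid\cF)$ and $\P_L(\cB_2\mid\cF)$ are at least $(\log L)^{-C}$.
\end{lemma}

\begin{proof}
Fix $x\in[x_0,x_2]$. Put $d:=2L-x$, $\kappa:=d^{3/2}L^{-1/2}\ge M^{3/2}$ and $X(x):=G(x)-m(x)$.

\emph{Step 1: $\E X(x)^2\ge cd^2$.} Keep only the terms with $z\ge x$ in \eqref{eq:var}. Lagrange's identity gives
\begin{equation}\label{eq:gram}
\E X(x)^2\ge L^2\Big(\sum u^2\sum v^2-\Big(\sum uv\Big)^2\Big),
\end{equation}
with all sums over $[x,\infty)$. Take the second difference, with step $\lfloor d/4\rfloor$, of the relation $\E(V-x)_+=\bar h(x)+O(1)$. This yields $d\,\P(x<V\le x+d/2)\ge c\kappa-C$. For large $M$ we deduce that $\sum u^2\ge c\kappa/d$.

The Bessel recurrence reads $v(y)-v(y-1)=(y/L-2)u(y)$. Summing by parts and using \eqref{eq:bessel},
\[
\sum v^2=-u(x)v(x)+\frac1L\sum_{y>x}(2L-y)u(y)^2\ge\frac{c\kappa-C}L.
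\]
Hence $\sum u^2\sum v^2\ge cd^2/L^2$. Finally $2\sum uv=-u(x)^2-\sum v^2$, so \eqref{eq:bessel} and \eqref{eq:besselsum} give $(\sum uv)^2\le C(\kappa^{-2}+d/L)\,d^2/L^2$. The claim follows from \eqref{eq:gram} once $M$ is large enough.

\emph{Step 2: $\E X(x)^4\le Cd^4$.} Let $r=\lceil d\rceil$. Lemma~\ref{lem:basic}(a) and the Bernoulli representation give $\|G(x+r)\|_4\le\sum_{y>2L}\|h(y)\|_4\le CL^{1/3}$. The remaining part $G(x)-G(x+r)$ is a linear statistic with $\|f\|_\infty\le r$. Its variance is at most $Cd^2$, by Lemma~\ref{lem:basic}(b).

Its fourth cumulant is a fixed linear combination of traces $\operatorname{tr}(\mathsf Kf^{j_1}\mathsf Kf^{j_2}\cdots)$ with $j_1+j_2+\dots=4$, and the coefficients sum to zero \cite{Sos}. Since $\mathsf K$ is a projection, each trace differs from $\operatorname{tr}(\mathsf Kf^4)$ by $O(\|f\|_\infty^2\|[f,\mathsf K]\|_{\rm HS}^2)$, as in \cite{BD}. By \eqref{eq:var}, $\|[f,\mathsf K]\|_{\rm HS}^2$ is twice the variance. The cumulant is therefore $O(d^4)$.

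\emph{Step 3: one scale.} The first two steps and H\"older's inequality give $\E X(x)_+=\E X(x)_-\ge cd$. By the Paley--Zygmund inequality, there is $c_1>0$ such that $\P_L(\pm X(x)\ge2c_1d)\ge2c_1$ for both signs. For $0<\gamma<1/2$, dyadic chaining with Lemma~\ref{lem:basic}(b) gives
\[
\E\max_{x\le y\le x+\gamma d}|X(y)-X(x)|\le C\sum_{2^j\le\gamma d}\sqrt{\gamma d\,2^{j}\log(2+2^{1-j}d)}\le Cd\,\gamma\sqrt{\log(1/\gamma)}.
\]
Choose a constant $\gamma$ for which this is at most $c_1^2d$. Then, with probability at least $c_1$, we have $X\ge c_1d\ge3\eta$ throughout $[x,x+\gamma d]$. The same is true of $-X$.

\emph{Step 4: all scales.} We can cover $[x_0,x_2]$ by $O(\log\Lambda)$ such intervals. Moreover $\P_L(\lambda_1\le2L-(M+1)L^{1/3})$ has a positive limit, by the Baik--Deift--Johansson theorem \cite{BDJ}. The FKG inequality now gives
\[
\min\{\P_L(\cH_3),\P_L(\cB_3)\}\ge c^{\log\Lambda}\ge(\log L)^{-C}.
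\]

Couple $\P_L$ and $\P_{L^\pm}$ by taking Poisson numbers of points in Lemma~\ref{lem:couple}. Outside a negligible event, the sizes differ by at most $3L^{6/5}$ and the heights on $[x_0,\infty)$ are $O(\Lambda^{3/2})$. So \eqref{eq:stable} applies, and both $\P_{L^-}(\cH_2)$ and $\P_{L^+}(\cB_2)$ are at least $(\log L)^{-C}$. Apply Lemma~\ref{lem:FKG} to $\cH_2$ and to the complement of $\cB_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Let $N$ be Poisson with mean $n$ and independent of the points. Put $\lambda=\lambda^{(N)}$ and $\hat\lambda=\lambda^{(n)}$, and let $(\mu,\hat\mu)$ be an independent copy. Discard the negligible event on which Lemma~\ref{lem:couple} fails or one of the four partitions lies outside $\cG$. On $[0,x_0]$ we have $\bar h\le C\sigma$ and $\ell\le\delta\sigma$. Hence $|N-n|\le5\delta L$ implies
\begin{equation}\label{eq:close}
|Y_{\hat\lambda}-Y_\lambda|\le C\delta\text{ on }[0,x_0],\qquad|G_{\hat\lambda}-G_\lambda|\le L^{1/4}\text{ on }[x_0,\infty).
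\end{equation}
The same holds for the conjugates, and for $\mu$.

The event $|N-n|\le\delta L$ has probability at least $c\delta$ and is independent of $\hat\lambda$. Thus Lemma~\ref{lem:criteria} and \eqref{eq:close} give, for large $A$,
\[
c\delta^2r(n)\le\P(\cR(-A))+\eps_L,\qquad c\delta\,p(n)\le\P(\cP(-A))+\eps_L.
\]

For the lower bound, note that $W_\lambda$ and $Y_{\lambda'}$ do not depend on $(h_\lambda(y))_{y>x_1}$. So $\cR(A)$ is increasing in these heights when all other heights are fixed. Condition on $\mu$ and $\cF$. By Lemmas~\ref{lem:FKG} and~\ref{lem:edge},
\[
\P\big(\cR(A),\ \lambda\in\cH_2\big)\ge(\log L)^{-C}\,\P(\cR(A))-\eps_L.
\]
The new event is still decreasing in $(h_{\lambda'}(y))_{y>x_1}$ and in $(h_\mu(y))_{y>x_1}$, and increasing in $(h_{\mu'}(y))_{y>x_1}$. Three more applications of the same argument give
\[
\P\big(\cR(A),\ \lambda,\mu'\in\cH_2,\ \mu,\lambda'\in\cB_2\big)\ge(\log L)^{-C}\,\P(\cR(A))-\eps_L.
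\]

On this event \eqref{eq:close} holds. For large $A$ it follows that $\hat\lambda,\hat\mu$ satisfy the inequalities of Lemma~\ref{lem:criteria} on $[0,x_0]$. By \eqref{eq:stable}, we also have $\hat\lambda,\hat\mu'\in\cH_1$ and $\hat\mu,\hat\lambda'\in\cB_1$. If $\alpha\in\cH_1$ and $\nu\in\cB_1\cap\cG$, then $G_\alpha\ge G_\nu+h_\nu$ on $[x_0,\infty)$. Indeed, $h_\nu\le\eta$ on $[x_0,x_2]$, and $G_\nu+h_\nu=0$ beyond $x_2$. Hence $\hat\mu\preceq\hat\lambda$.

In the same way, intersecting $\cP(A)$ with $\{\lambda'\in\cH_2,\ \lambda\in\cB_2\}$ costs a factor $(\log L)^{-C}$. For even $n$, it forces $\hat\lambda$ to be graphical.
\end{proof}

\subsection{Comparison to a stationary Gaussian process}

We now evaluate the probabilities that appear in Proposition~\ref{prop:reduce}.

\begin{prop}\label{prop:gauss}
For every fixed $A\in\mathbb R$,
\[
\P(\cR(A))=n^{-2\theta/3}(\log n)^{O(1)},\qquad\P(\cP(A))=n^{-\theta/3}(\log n)^{O(1)}.
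\]
\end{prop}

Let $D:=\lfloor L^{1/3}\Lambda^{-1/4}\rfloor$, and let $T_k$ and $U_k$ be the Chebyshev polynomials. For $1\le k\le D$, define
\[
\psi_k(y):=\frac1LU_{k-1}\Big(\frac y{2L}\Big),\qquad\xi_k(\lambda):=\int_{-x_+}^{x_+}(h_\lambda-\bar h)\,\psi_k.
\]
We have $|\psi_k|\le Ck/L$ on $[-x_+,x_+]$, and $\xi_k(\lambda')=(-1)^{k-1}\xi_k(\lambda)$. On $\cG$ we have $\xi_1=(|\lambda|-n)/L$.

Consider the Markov chain that moves from $\lambda$ to $\nu=\lambda+\square$ at rate $a(\lambda,\nu)=L^2H_\lambda/H_\nu$, and to $\nu=\lambda-\square$ at rate $a(\lambda,\nu)=H_\lambda/H_\nu$. It is reversible for $\P_L$, and by \eqref{eq:kerov} its total rate is $L^2+|\lambda|$. The increments $\Delta_k:=\xi_k(\nu)-\xi_k(\lambda)$ always satisfy $|\Delta_k|\le Ck/L$.

\begin{lemma}\label{lem:drift}
For $\lambda\in\cG$ and $j,k\le D$,
\[
\sum_\nu a(\lambda,\nu)\Delta_k=-k\xi_k+O\Big(\frac{\ell^2D^3}L\Big),\qquad
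\sum_\nu a(\lambda,\nu)\Delta_j\Delta_k=2\cdot\mathbf 1_{j=k}+O\Big(\frac{\ell D^2}L\Big).
\]
\end{lemma}

\begin{proof}
We integrate over the ellipse $z=L(\omega+\omega^{-1})$, where $\omega=e^{1/D+i\alpha}$. Put
\[
s:=|\omega-\omega^{-1}|\asymp|\sin\alpha|+1/D,\qquad\tau:=\frac{\ell D}{Ls}=o(1).
\]
Then $|dz|\le CLs\,d\alpha$ and $\int s^{-2}d\alpha\le CD$. Since $L/D^2\gg\ell L^{1/3}$, the ellipse surrounds $[-x_+,x_+]$, and $z$ is at distance at least $cLs/D$ from this interval.

We have $-\log(1-(z-x)^{-2})=\int(1-|y-x|)_+(z-y)^{-2}dy$, and so $zg_\lambda(z)=\exp\int h_\lambda(y)(z-y)^{-2}dy$. The second derivative of $\bar h$ is the arcsine law on $[-2L,2L]$ minus a unit mass at $0$. Integrating by parts twice gives $\exp\int\bar h(y)(z-y)^{-2}dy=z/(L\omega)$. Therefore
\[
g_\lambda(z)=\frac{e^{\Phi(z)}}{L\omega},\qquad\Phi(z):=\int\frac{(h_\lambda-\bar h)(y)}{(z-y)^2}\,dy=O(\tau).
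\]

Adding a box of content $x$ changes $\xi_k$ by the polynomial $\tilde\psi_k(x):=\int(1-|y|)_+\psi_k(x+y)\,dy$. Also
\[
\psi_k(z)=\frac{\omega^k-\omega^{-k}}{L(\omega-\omega^{-1})}=O\Big(\frac1{Ls}\Big),
\]
and this bound persists within distance $cLs/D$ of $z$. Cauchy's estimate gives $\tilde\psi_k(z)=\psi_k(z)+O(\tau/(Ls))$.

By \eqref{eq:kerov}, the two sums in the statement equal
\[
\frac1{2\pi i}\oint\tilde\psi_k\Big(L^2g_\lambda+\frac1{g_\lambda}-z\Big)dz
\qquad\text{and}\qquad
\frac1{2\pi i}\oint\tilde\psi_j\tilde\psi_k\Big(L^2g_\lambda-\frac1{g_\lambda}\Big)dz.
\]
The first bracket is $-L(\omega-\omega^{-1})\Phi+O(L\tau^2)$. So the first integral is
\[
-\frac1{2\pi i}\oint(\omega^k-\omega^{-k})\Phi\,dz+O\Big(L\int\tau^2d\alpha\Big),
\]
with error $O(\ell^2D^3/L)$. Pushing the contour to infinity shows that $\oint\omega^{-k}\Phi\,dz=0$. We may thus replace $\omega^k-\omega^{-k}$ by $\omega^k+\omega^{-k}=2T_k(z/2L)$. The derivative of this polynomial is $k\psi_k$, so the main term is $-k\xi_k$.

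The second bracket is $-L(\omega-\omega^{-1})+O(L\tau)$. So the second integral is
\[
-\frac1{2\pi i}\oint(\omega^j-\omega^{-j})(\omega^k-\omega^{-k})\frac{d\omega}\omega+O\Big(\int\frac\tau s\,d\alpha\Big)=2\cdot\mathbf 1_{j=k}+O(\ell D^2/L).\qedhere
\]
\end{proof}

Let $\zeta_1,\zeta_2,\dots$ be independent centered Gaussians with $\Var\zeta_k=1/k$. Write $\xi=(\xi_k)_{k\le D}$ and $\zeta=(\zeta_k)_{k\le D}$. The next lemma is the form of Kerov's theorem announced in the introduction.

\begin{lemma}\label{lem:stein}
Let $(f_j)$ be at most $L^2$ affine functions on $\mathbb R^D$ whose linear coefficients are bounded by a fixed constant. Put $\cA(b):=\{y:f_j(y)\ge b\text{ for all }j\}$. Then, uniformly in the $f_j$ and in particular in their constant terms,
\[
\tfrac12\P(\zeta\in\cA(\delta))-\eps_L\le\P_L(\xi\in\cA(0))\le2\,\P(\zeta\in\cA(-\delta))+\eps_L.
\]
\end{lemma}

\begin{proof}
We smooth the indicator by a soft minimum, a device familiar from \cite{Cha}. Set
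\[
F(y):=\Big(1+\sum_j\exp\big(-\ell^2(f_j(y)+\delta/2)\big)\Big)^{-1}.
\]
Then $F\ge1-o(1)$ on $\cA(0)$, and $F\le e^{-\ell/2}$ off $\cA(-\delta)$. It suffices to prove
\begin{equation}\label{eq:relative}
\E_LF(\xi)=(1+o(1))\,\E F(\zeta)+O(\eps_L).
\end{equation}
This gives the upper bound. The same argument with $-\delta/2$ in place of $\delta/2$ gives the lower bound.

Every partial derivative of $F$ of order $r\le3$ is bounded by $C\ell^{2r}F$. Define
\[
F_t(y):=\E F\big((e^{-kt}y_k+\sqrt{1-e^{-2kt}}\,\zeta_k)_{k\le D}\big).
\]
Then $\partial_tF_t=\sum_k(\partial_k^2-ky_k\partial_k)F_t$, and for $r\le3$,
\begin{equation}\label{eq:deriv}
|\partial_{k_1}\cdots\partial_{k_r}F_t|\le C\ell^6e^{-(k_1+\dots+k_r)t}F_t.
\end{equation}
Put $\Psi(t):=\E_LF_t(\xi)$. Since the chain is stationary,
\[
\Psi'(t)=\E_L\Big[\sum_k(\partial_k^2-k\xi_k\partial_k)F_t(\xi)-\sum_\nu a(\lambda,\nu)\big(F_t(\xi+\Delta)-F_t(\xi)\big)\Big].
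\]

On $\cG$, expand the second sum to second order and use Lemma~\ref{lem:drift}. To bound the remainder, note that $F_t$ changes by a bounded factor along a jump, because $\ell^6\sum_k|\Delta_k|=o(1)$. Also $\sum_\nu a(\lambda,\nu)|\Delta_i\Delta_j\Delta_k|\le Ci/L$, by Cauchy--Schwarz and Lemma~\ref{lem:drift}. By \eqref{eq:deriv}, the bracket is at most $E(t)F_t(\xi)$ in absolute value, where
\[
E(t):=\frac{C\ell^8}L\Big(D^3\sum_{k\le D}e^{-kt}+D^2\sum_{j,k\le D}e^{-(j+k)t}+\sum_{i,j,k\le D}i\,e^{-(i+j+k)t}\Big).
\]
Off $\cG$, the bracket is at most $e^{-t}$ times a fixed polynomial in $L$ and $|\lambda|$. Hence
\[
|\Psi'(t)|\le E(t)\Psi(t)+\eps_Le^{-t},\qquad\int_0^\infty E(t)\,dt\le\frac{C\ell^8D^3\log D}L=o(1).
\]
We have $\Psi(0)=\E_LF(\xi)$ and $\Psi(\infty)=\E F(\zeta)$. Gr\"onwall's inequality, applied in both directions, proves \eqref{eq:relative}.
\end{proof}

We next express $Y_\lambda$ through $\xi$. For $0<\varphi<\pi$, let
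\[
b_k(\varphi):=\frac2{\sin^2\varphi}\int_0^\varphi\sin\alpha\,\sin k\alpha\,d\alpha.
\]
For $\varphi\le\pi/2$ we have $|b_k(\varphi)|\le C\min\{1,(k\varphi)^{-1}\}$. For $k\ge2$, orthogonality gives $b_k(\pi-\varphi)=(-1)^kb_k(\varphi)$.

\begin{lemma}\label{lem:modes}
On $\cG$, for all integers $x=2L\cos\varphi\in[0,x_0]$, we have $\big|Y_\lambda(x)-\sum_{k\le D}b_k(\varphi)\xi_k\big|\le\delta$.
\end{lemma}

\begin{proof}
Note that $\varphi\ge cL^{-1/3}\Lambda^{1/2}$. Put $\chi(\alpha):=(h_\lambda-\bar h)(2L\cos\alpha)$ and $f(\alpha):=\mathbf 1_{\alpha\le\varphi}\sin\alpha$. Bounding the contributions of $2L\le|y|\le x_+$ trivially, we obtain
\[
\sigma(x)Y_\lambda(x)=2L\int_0^\pi\chi f+O(\ell^2L^{1/3}),\qquad
\xi_k=2\int_0^\pi\chi(\alpha)\sin k\alpha\,d\alpha+O(k\ell^2L^{-2/3}).
\]
The sine coefficients of $f$ are $\sigma(x)b_k(\varphi)/L$. The total variation of $f$ is $O(\varphi)$. By the inequalities of Jackson and Lebesgue, $f$ is within $C\varphi\log D/D$ of its $D$th partial sum in $L^1$. Since $|\chi|\le\ell$, the difference in the statement is at most
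\[
C\Big(\frac{\ell\log D}{D\varphi}+\frac{\ell^2D}{L^{2/3}\varphi}+\frac{\ell^2}\Lambda\Big)\le C\ell^2\Lambda^{-1/4}\le\delta.\qedhere
\]
\end{proof}

Direct integration in \eqref{eq:theta} shows that $Z$ has covariance function
\[
\rho(t)=\cosh(t/2)-\sinh^2(t/2)\log\coth(|t|/4).
\]
It satisfies $\rho(t)\asymp e^{-|t|/2}$ and $1-\rho(t)\le C|t|$. Equivalently, with a two-sided Brownian motion $B$,
\begin{equation}\label{eq:MA}
Z(t)=\int_{-\infty}^t\sqrt{2e^{s-t}(1-e^{s-t})}\;dB_s.
\end{equation}
The following identity is a case of Boggio's formula for the Green function of $(-d^2/dx^2)^{3/2}$ on an interval. We verify it directly.

\begin{lemma}\label{lem:cov}
Put $t=2\log\cot(\varphi/2)$. As a process in $t\in\mathbb R$, the series $\sum_{k\ge2}b_k(\varphi)\zeta_k$ has the law of $Z$.
\end{lemma}

\begin{proof}
Write $a=\cos\varphi$ and $s=\sin\varphi$, and use primes for a second point. Then $\cosh\frac{t-t'}2=\frac{1-aa'}{ss'}$ and $\sinh\frac{|t-t'|}2=\frac{|a-a'|}{ss'}$. Hence $Q:=(ss')^2\rho(t-t')$ equals $ss'(1-aa')-(a-a')^2N$, where
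\[
N:=\log\frac{1-aa'+ss'}{|a-a'|}=2\sum_{k\ge1}\frac{\sin k\varphi\,\sin k\varphi'}k.
\]
Using $\partial_aN=-s'/(s(a-a'))$, we find
\[
\partial_aQ=-2a'ss'-2(a-a')N,\qquad
\partial_{a'}\partial_aQ=2N-4ss'=4\sum_{k\ge2}\frac{\sin k\varphi\,\sin k\varphi'}k.
\]
The function $Q$ vanishes if $a=1$ or $a'=1$. Integrating over $[a,1]\times[a',1]$ gives $\rho(t-t')=\sum_{k\ge2}b_k(\varphi)b_k(\varphi')/k$.
\end{proof}

The last ingredient is a persistence estimate for $Z$ with only a polynomial loss. The Cameron--Martin argument in its proof follows \cite{AD}.

\begin{lemma}\label{lem:persist}
Fix $A>0$ and let $T\to\infty$.
\begin{enumerate}
\item[(a)] If $|f|\le A/T$, then $\P(Z\ge f\text{ on }[0,T])=T^{O(1)}e^{-\theta T}$.
\item[(b)] If $|f(t)|\le A(1/T+e^{-t/2})$, then $\P(Z(t)+Z(-t)\ge f(t)\text{ on }[0,T])=T^{O(1)}e^{-\theta T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(T):=\P(Z\ge0\text{ on }[0,T])$. Since $\rho>0$, Slepian's inequality gives $q(S+T)\ge q(S)q(T)$, and therefore $q(T)\le e^{-\theta T}$. It also gives $\P(Z\ge A\text{ on }[0,T])\ge e^{-CT}$.

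The function $\phi(t):=\frac{CA}T\sum_{0\le j\le T}\rho(t-j)$ is at least $A/T$ on $[0,T]$. Its squared Cameron--Martin norm is $O(1/T)$. The Cameron--Martin formula and H\"older's inequality give $\P(Z\pm\phi\in S)\le C\,\P(Z\in S)^{T/(T+1)}$ for every measurable set $S$ of paths. The probabilities that concern us are at least $e^{-CT}$, so
\begin{equation}\label{eq:level}
\P(Z\ge\pm A/T\text{ on }[0,T])\asymp q(T).
\end{equation}

Construct $\tilde Z$ from \eqref{eq:MA} by resampling the increments of $B$ on $(-\infty,0]$. Then $\tilde Z$ has the law of $Z$ and is independent of $Z|_{(-\infty,0]}$. For $t\ge1$, both $Z(t)-\tilde Z(t)$ and its derivative have variance $O(e^{-t})$. With $g:=6\log T$, Gaussian concentration gives
\begin{equation}\label{eq:decouple}
\P\Big(\sup_{t\ge g}|Z(t)-\tilde Z(t)|>1/T\Big)\le e^{-cT^4}.
\end{equation}
Apply this to the intervals $[-T,0]$ and $[g,g+T]$. With \eqref{eq:level}, we get $q(2T)q(g)\le q(2T+g)\le Cq(T)^2$. Hence $q(2T)\le T^Cq(T)^2$. Iterating,
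\[
-\theta T=\lim_{j\to\infty}2^{-j}\log q(2^jT)\le\log q(T)+C\log T.
\]
Together with \eqref{eq:level}, this proves (a).

On $[g,T]$, the process $Z(-t)+\tilde Z(t)$ has the law of $\sqrt2Z$, and the function $f$ in (b) is $O(1/T)$. By (a) and \eqref{eq:decouple}, the inequality in (b) holds on $[g,T]$ with probability $T^{O(1)}e^{-\theta T}$. This gives the upper bound. For the lower bound, intersect with the event $\{Z\ge A\text{ on }[-g,g]\}$, which has probability at least $T^{-C}$. All covariances involved are positive, so Slepian's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
The point $x=2L\cos\varphi$ corresponds to the time $t=\log\frac{2L+x}{2L-x}$. The integers in $[0,x_0]$ thus give a grid of mesh $O(L^{-1/3})$ in $[0,T]$, where
\[
T:=\log\frac{2L+x_0}{2L-x_0}=\tfrac13\log n+O(\log\log n).
\]
Note that $\delta\le1/T$.

Realize $Z$ as the series in Lemma~\ref{lem:cov}, so that it is independent of $\zeta_1$. At each grid point, the terms with $k>D$ have total variance at most $C(D\varphi)^{-2}\le C\Lambda^{-1/2}$. Hence, outside a negligible event, at all grid points,
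\[
\sum_{k\le D}b_k\zeta_k=Z(t)+O(\delta+|\zeta_1|),\qquad
\sum_{k\le D}(-1)^{k-1}b_k\zeta_k=-Z(-t)+O(\delta+|\zeta_1|).
\]
Outside another negligible event, $Z$ oscillates by at most $\delta$ on every subinterval of $[-T,T]$ whose length is at most the mesh.

By Lemma~\ref{lem:modes}, on $\cG$ the event $\cP(A)$ lies between two events defined by $O(L)$ affine inequalities in $\xi$ with bounded linear coefficients. The same is true of $\cR(A)$, in terms of $\xi(\lambda)$ and $\xi(\mu)$. Apply Lemma~\ref{lem:stein}; for $\cR(A)$, apply it to each partition in turn with the other variables fixed.

The condition on $W_\lambda$ becomes a condition between $|\zeta_1|\le\delta$ and $|\zeta_1|\le7\delta$, which has probability of order $\delta$. For a suitable constant $A'$, and up to constant factors and negligible errors, we conclude that $\P(\cR(A))$ lies between the two numbers
\[
\delta^2\,\P\big(Z-Z^*\ge\pm A'\delta\text{ on }[-T,T]\big),
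\]
where $Z^*$ is an independent copy of $Z$. Next, $0\le\bar h/\sigma\le C\varphi\le Ce^{-t/2}$. So $\P(\cP(A))$ lies, in the same sense, between the two numbers
\[
\delta\,\P\big(-Z(t)-Z(-t)\ge\pm A'(\delta+e^{-t/2})\text{ on }[0,T]\big).
\]
By Lemma~\ref{lem:persist}, these are $T^{O(1)}e^{-2\theta T}$ and $T^{O(1)}e^{-\theta T}$ respectively.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graphical} and~\ref{thm:comparable}]
Insert Proposition~\ref{prop:gauss} into Proposition~\ref{prop:reduce}. The negligible errors are absorbed by the main terms.
\end{proof}

\section{Nonzero Kostka Numbers}

We first show that two independent diagrams are very unlikely to stay close to each other.

\begin{lemma}\label{lem:slack}
Let $\lambda,\mu$ be independent Plancherel partitions of $n$. With probability $1-\eps_L$ there is an integer $x_*\in[0,L]$ such that $|G_\lambda(x_*)-G_\mu(x_*)|\ge\delta L$.
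\end{lemma}

\begin{proof}
At the cost of a factor $CL^2$, we may work under $\P_L$ on the event $|\lambda|=|\mu|=n$. If there is no such $x_*$, then on $\cG$ we have $\xi_1(\lambda)=\xi_1(\mu)=0$ and $|Y_\lambda-Y_\mu|\le C\delta$ on $[0,L]$. The comparison in the proof of Proposition~\ref{prop:gauss} bounds the probability of this by $C\,\P(|Z|\le C_1\delta\text{ on }[0,1])+\eps_L$, for some constant $C_1$.

By \eqref{eq:MA}, the variance of $Z(t+b)$ given the noise up to time $t$ is at least $cb^2$ for $b\le1$. Take $b$ to be a large constant multiple of $\delta$. At each of the times $b,2b,\dots$, the conditional probability that $|Z|\le C_1\delta$ is then at most $1/2$. The resulting bound $2^{-c\ell}$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kostka}]
By Theorem~\ref{thm:comparable}, negligible events remain negligible after conditioning on $\mu\preceq\lambda$. We may therefore assume that $\mu\preceq\lambda$, that $\lambda,\mu\in\cG$, and that the conclusion of Lemma~\ref{lem:slack} holds.

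\emph{Upper bound.} Both partitions have at most $3L$ rows. For $k\le n$ we have
\[
\sum_{i\le k}(\lambda_i-i)=\min_{x\in\mathbb Z}\Big(kx+\sum_{i\le n}(\lambda_i-i-x)_+\Big).
\]
Hence $s_k:=\sum_{i\le k}(\lambda_i-\mu_i)$ is at most $\sum_y|h_\lambda(y)-h_\mu(y)|\le C\ell L$. It follows that $S:=\sum_ks_k\le C\ell L^2$.

Given a tableau of shape $\lambda$ and weight $\mu$, subtract $i$ from each entry in row $i$ and reverse the rows. This encodes the tableau by $\lambda'_1\le3L$ partitions, of total size $\sum_ii(\mu_i-\lambda_i)=S$. For every $t>0$, therefore,
\[
K_{\lambda,\mu}\le e^{tS}\prod_{j\ge1}(1-e^{-tj})^{-3L}\le\exp\Big(tS+\frac{\pi^2L}{2t}\Big).
\]
Taking $t=(\ell L)^{-1/2}$ gives $\log K_{\lambda,\mu}\le CL^{3/2}\log L$.

\emph{Lower bound.} Let $R:=\lfloor L/\log^5L\rfloor$ and $b:=3\lfloor L^{1/2}/\ell\rfloor$. Since $|h_\lambda-h_\mu|\le2\ell$, we have $G_\lambda-G_\mu\ge\delta L/2$ on the window $[x_*,x_*+R]$.

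Put $y_i:=\lambda_i-i$, and consider the rows for which $y_i$ lies in the window. For them $h_\lambda(y_i)=i$. On the window we have $0.3\le-\bar h'\le0.5$. So there are at least $R/4$ such rows, and any two of them with $j-i\ge b/3$ satisfy
\[
\tfrac32(j-i)\le y_i-y_j\le4(j-i).
\]
From these rows form at least $cR/b$ disjoint blocks of $b$ consecutive rows.

Each block is the highest weight of an irreducible representation of $GL_b$. By Weyl's formula, its dimension is
\[
\prod_{i<j}\frac{y_i-y_j}{j-i}\ge(3/2)^{b^2/9}.
\]
The entries of every weight lie between the shortest and longest rows of the block, so there are at most $(3b+1)^b$ weights. Some weight thus has multiplicity at least $e^{cb^2}$, and by symmetry we may take it to be weakly decreasing.

Replace each block by this weight, obtaining a partition $\nu\vdash n$. Fill each block of $\lambda$ with its own range of row indices, and fill every other row $i$ with the entry $i$. Counting these tableaux gives
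\[
\log K_{\lambda,\nu}\ge cRb\ge cL^{3/2}/\log^7L.
\]

The altered numbers $\nu_i-i$ remain in the window and have the same sum as before. So $G_{\nu'}=G_{\lambda'}$, and $G_\nu=G_\lambda$ outside the window. The partial sums of $\nu$ and $\lambda$ differ by at most $3b^2\le\delta L/2$. By \eqref{eq:G}, we get $G_\nu\ge G_\mu$ inside the window. Lemma~\ref{lem:criteria} now gives $\mu\preceq\nu$. Kostka numbers increase as the weight descends in the dominance order \cite[\S I.7, Ex.~9]{Mac}, so $K_{\lambda,\mu}\ge K_{\lambda,\nu}$.
\end{proof}

\section{Open Problems}

The logarithmic factors in Theorems~\ref{thm:graphical} and~\ref{thm:comparable} come from de-Poissonization, from Lemma~\ref{lem:persist}, and from the scales treated in Lemma~\ref{lem:edge}. We expect that they can be removed.

\begin{problem}
Do $n^{\theta/3}p(n)$, along even $n$, and $n^{2\theta/3}r(n)$ converge to positive constants?
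\end{problem}

Kerov's identities \eqref{eq:kerov} have analogues for Jack polynomials \cite{Ker00}, but our concentration estimates rely on the determinantal structure.

\begin{problem}
Does Theorem~\ref{thm:comparable} hold, with the same exponent, for every Jack deformation of the Plancherel measure?
\end{problem}

Finally, Theorem~\ref{thm:kostka} determines only the order of $\log K_{\lambda,\mu}$ up to logarithmic factors.

\begin{question}
Conditioned on $K_{\lambda,\mu}>0$, does $n^{-3/4}\log K_{\lambda,\mu}$ converge in law to a functional of $Z$ conditioned to stay positive?
\end{question}

\end{document}
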